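\documentclass{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Blow-up for Yamabe type problems: a short proof]{On blow-up for Yamabe type problems on manifolds with boundary: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a compact Riemannian manifold $(M,g)$ of dimension $n$ with boundary, consider
\[
\left\{ \begin{array}{ll}
-\Delta_{g}u+au=0 & \text{ in }M\\
\partial_\nu u+\frac{n-2}{2}bu=u^{\frac{n}{n-2}\pm\varepsilon} & \text{ on }\partial M.
\end{array}\right.
\]
Ghimenti, Micheletti and Pistoia constructed solutions which blow up, as $\varepsilon\to0$, at suitable extremum points of $b-H_g$, where $H_g$ is the mean curvature of $\partial M$. We give a short proof of their theorem, in which one convex minimization in $H^1(M)$ covers both signs of the exponent. We also correct a sign in the supercritical statement.
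\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $(M,g)$ is a smooth, compact, connected Riemannian manifold of dimension $n$ with nonempty boundary. We write $\nu$ for the outer unit normal and $H_g$ for the mean curvature of $\partial M$, normalized to be $1$ for the unit ball.

Escobar \cite{E} asked whether $g$ is conformal to a scalar-flat metric whose boundary has constant mean curvature. This amounts to a linear equation with a boundary nonlinearity of critical growth. Compactness theorems for its solutions are due to Felli and Ould Ahmedou \cite{FO} and Almaraz \cite{A1}, and counterexamples in high dimension to Almaraz \cite{A2}; see \cite{GKMW} for recent progress.

One may also ask whether compactness survives a small change of the equation. On closed manifolds this was studied by Druet \cite{D}, and Micheletti, Pistoia and V\'etois \cite{MPV} showed that perturbing the exponent can produce blow-up. Ghimenti, Micheletti and Pistoia \cite{GMP} did the same for the problem
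\begin{equation}\label{P}
\left\{ \begin{array}{ll}
-\Delta_{g}u+au=0,\quad u>0 & \text{ in }M\\
\partial_\nu u+\frac{n-2}{2}bu=u^{\frac{n}{n-2}\pm\varepsilon} & \text{ on }\partial M,
\end{array}\right.
\end{equation}
which is called subcritical for the sign $-$ and supercritical for the sign $+$. The coefficients $a\in C^1(M)$ and $b\in C^1(\partial M)$ are required to satisfy, for some $c>0$,
\begin{equation}\label{coe}
\int_{M}\left(|\nabla_{g}u|^{2}+au^{2}\right)d\mu_{g}+\frac{n-2}{2}\int_{\partial M}bu^{2}d\sigma\ge c\|u\|_{H^{1}(M)}^{2}
\end{equation}
for all $u\in H^1(M)$. Set
\[
\varphi:=b-H_g\quad\text{on }\partial M.
\]
We say that a family $u_\varepsilon$ \emph{blows up at} $q\in\partial M$ if, as $\varepsilon\to0^+$, $\max_Mu_\varepsilon\to\infty$ and $u_\varepsilon\to0$ locally uniformly in $M\setminus\{q\}$. This is how a single bubble, such as the one built in \cite{GMP}, behaves. Our purpose is to give a short proof of the main theorem of \cite{GMP}, which is stated there for $n\ge7$.

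\begin{thm}\label{main}
Let $n\ge5$ and let \eqref{coe} hold.
\begin{itemize}
\item[(i)] Suppose that $\varphi$ has a strict local minimum at $q_0$ and $\varphi(q_0)>0$. Then the subcritical problem \eqref{P} has a solution $u_\varepsilon$ for every small $\varepsilon>0$, and $u_\varepsilon$ blows up at $q_0$.
\item[(ii)] Suppose that $\varphi$ has a strict local maximum at $q_0$ and $\varphi(q_0)<0$. Then the same conclusion holds for the supercritical problem \eqref{P}.
\end{itemize}
In both cases $u_\varepsilon$ is bounded in $H^1(M)$.
\end{thm}

Part (ii) differs in one sign from the arXiv version of \cite{GMP}, which prints $\varphi(q_0)>0$. That is a misprint: the supercritical reduced energy computed there, $\alpha d\varphi(q)+\beta\ln d$ with $\alpha,\beta>0$, has critical points only where $\varphi<0$. With the printed sign, and with blow-up understood as above, the assertion is false.

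\begin{prop}\label{sign}
Let $M$ be the closed unit ball of $\mathbb R^n$, $n\ge5$, with $a=0$ and $b(y)=3+y_n$. Then \eqref{coe} holds and $\varphi=2+y_n$ has a strict positive maximum, but no family of solutions of the supercritical problem \eqref{P} blows up at a point of $\partial M$.
\end{prop}

The proof in \cite{GMP} inverts the linearized operator by a blow-up argument and then finds the remainder by a contraction. In the supercritical case each step is carried out in a second, $\varepsilon$-dependent norm as well, by means of $L^s$ estimates for the Robin problem. The same framework is used in the closest related works, \cite{CK} on the fractional Yamabe problem and \cite{GM} on the geometric case $\varphi\equiv0$.

We keep the scale $\delta=d\varepsilon$ and the reduced energy of \cite{GMP}, but the blow-up argument, the contraction and the second norm are not needed. This comes from three choices.
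\begin{itemize}
\item We truncate the nonlinearity at height $T=\varepsilon^{-n}$. Since $T^\varepsilon\to1$, both problems become small perturbations of the critical one in $H^1(M)$. The local maximum estimate for linear equations removes the truncation at the end.
\item We use $\|u\|^4$ instead of $\|u\|^2$ in the energy. This changes critical points only by a constant factor, and it makes the energy convex transversally to the bubbles. The remainder is then a minimizer, and one Taylor inequality bounds both its size and its energy.
\item We make the boundary minimal and cut the bubble off at radius $r=\varepsilon^{3/5}$. Then crude bounds give an error $O(r)$ in the equation and $O(r^2)=o(\varepsilon)$ in the energy, and no integral has to be evaluated.
\end{itemize}

Each device has earlier sources. Truncation followed by an a priori bound is classical \cite{Ra}. Unconstrained substitutes for Rayleigh quotients are due to Auchmuty \cite{Au}. Minimization transversally to the bubbles goes back to Bahri \cite{B} and Rey \cite{Re}; see \cite[\S3.3]{X} for a recent version based on convexity. Lemma \ref{gap} is the trace analogue of the spectral gap in \cite{Re,BE}, and the normalization $H_g=0$ is standard (see e.g.\ \cite{GM}). We also use the IMS localization formula \cite{CFKS} and Schoen's choice of a weighted maximum point \cite{S}.

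Section \ref{uno} introduces the bubbles and the functional, Section \ref{due} contains the reduction, and Section \ref{tre} completes the proof. Proposition \ref{sign} is proved last and plays no role in Theorem \ref{main}.

\section{Setting of the problem}\label{uno}

We write
\[
m=\frac{n-2}{2},\qquad p=\frac{2(n-1)}{n-2}=2+\frac1m,\qquad \tau=\pm\varepsilon,
\]
so that the exponent in \eqref{P} is $p-1+\tau$.

We may assume that
\[
H_g=0\quad\text{and}\quad b=\varphi .
\]
Indeed, choose a smooth $w>0$ with $w=1$ and $\partial_\nu w=-mH_g$ on $\partial M$. The metric $w^{2/m}g$ has minimal boundary. The substitution $u=wv$ turns \eqref{P} into the same problem for this metric, with coefficients $w^{-\frac{n+2}{n-2}}(aw-\Delta_gw)$ and $b-H_g$, and it preserves the quadratic form in \eqref{coe}.

By \eqref{coe}, the scalar product
\[
\langle u,v\rangle=\int_M(\nabla_gu\cdot\nabla_gv+auv)\,d\mu_g+m\int_{\partial M}\varphi uv\,d\sigma
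\]
defines an equivalent norm $\|\cdot\|$ on $H:=H^1(M)$. This space embeds in $L^{\frac{2n}{n-2}}(M)$ and, by traces, in $L^p(\partial M)$. Its flat model is $D:=D^{1,2}(\mathbb R^n_+)$, with $(u,v)_D=\int_{\mathbb R^n_+}\nabla u\cdot\nabla v$ and traces in $L^p(\mathbb R^{n-1})$.

Near $q\in\partial M$ we read functions in Fermi coordinates $y=(x,t)$, where $x$ are normal coordinates of $\partial M$ at $q$ and $t$ is the distance to $\partial M$. We have $g^{nn}=1$ and, for $i,j<n$,
\begin{equation}\label{fermi}
g^{in}=0,\qquad g^{ij}=\delta_{ij}+2h_{ij}t+O(|y|^2),\qquad \sqrt{\det g}=1+O(|y|^2),
\end{equation}
where $h_{ij}$ is the second fundamental form at $q$, which is trace-free \cite[Lemmas 3.1 and 3.2]{E}. If $u,v\in H$ are supported in the chart and $u$ vanishes for $|y|\ge s$, then \eqref{fermi}, H\"older's inequality and the two embeddings give
\begin{equation}\label{comp}
|\langle u,v\rangle-(u,v)_D|\le Cs\|u\|\|v\|.
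\end{equation}
In particular $\|u\|=(1+O(s))\|u\|_D$ for small $s$.

The standard bubble of scale $\delta>0$ is
\[
U=U_\delta=\delta^m\rho^{2-n},\qquad \rho=\left((\delta+t)^2+|x|^2\right)^{1/2}.
\]
It is harmonic and $-\partial_tU=(n-2)U^{p-1}$ at $t=0$, that is,
\begin{equation}\label{limit}
(U,\psi)_D=(n-2)\int_{\mathbb R^{n-1}}U^{p-1}\psi\,dx\quad\text{for all }\psi\in D.
\end{equation}
Put $V_0=\delta\partial_\delta U$ and $V_i=-\delta\partial_{x_i}U$ for $1\le i\le n-1$. The numbers $A:=\|U\|_D^2$ and $\|V_i\|_D$ do not depend on $\delta$. The next lemma is a restatement of the Steklov spectrum of the ball; see Section \ref{tech}.

\begin{lem}\label{gap}
The functions $V_0,\dots,V_{n-1}$ are orthogonal in $D$, and for all $\psi\in D$
\[
n\int_{\mathbb R^{n-1}}U^{p-2}\psi^2dx\le\frac{n}{n+2}\|\psi\|_D^2+\frac2A(U,\psi)_D^2+\sum_{i=0}^{n-1}\frac{(V_i,\psi)_D^2}{\|V_i\|_D^2}.
\]
\end{lem}

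From now on $\varepsilon$ is small and
\[
\delta=d\varepsilon,\qquad r=\varepsilon^{3/5},\qquad T=\varepsilon^{-n}.
\]
All estimates are uniform for $q\in\partial M$ and $d$ in a fixed compact interval of $(0,\infty)$. Since $n\ge5$,
\begin{equation}\label{radius}
(\delta/r)^{n-2}=O(r^2)\quad\text{and}\quad r^2=o(\varepsilon).
\end{equation}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and define on $M$
\[
W=W_{\delta,q}=\chi(\rho/r)\,U,\qquad Z_0=\delta\partial_\delta W,\qquad Z_i=-\delta\partial_{x_i}W\quad(1\le i\le n-1).
\]
These functions are supported in $\{|y|\le2r\}$. The point $q$ enters $W$ only through $|x|^2=\operatorname{dist}_{\partial M}(\cdot,q)^2$, whose gradient with respect to $q$ is $-2x$. Hence $Z_i=\delta\partial_{q_i}W$ for $i\ge1$, and
\[
K=K_{\delta,q}:=\operatorname{Span}\{Z_0,\dots,Z_{n-1}\}
\]
is the tangent space of the smooth family $(\delta,q)\mapsto W_{\delta,q}\in H$.

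The function $\rho^2$ is smooth in $\delta$, $q$ and the point of $M$, with first derivatives $O(\rho)$. So the $k$-th derivatives of $\chi(\rho/r)\rho^{2-n}$ in these variables are $O(\rho^{2-n-k})$. As $\delta\le\rho$, the functions $U$, $V_i$, $W$, $Z_i$ and $\delta^2\nabla^2_{\delta,q}W$ all have gradient $O(\delta^m\rho^{1-n})$. Their Dirichlet integrals over $\{\rho\ge s\}$ are therefore $O((\delta/s)^{n-2})$. Taking $s=\delta$ gives
\begin{equation}\label{bounded}
\|W\|+\|Z_i\|+\|\delta^2\nabla^2_{\delta,q}W\|=O(1).
\end{equation}
Since $W=U$ and $Z_i=V_i$ on $\{\rho<r\}$, taking $s=r$ and using \eqref{radius} gives
\begin{equation}\label{tail}
\|W-U\|_D+\|Z_i-V_i\|_D=O(r),\qquad\|W\|_D^2=A+O(r^2).
\end{equation}
With \eqref{comp}, this yields
\begin{equation}\label{gram}
\|W\|^2=A+O(r),\qquad\langle Z_i,Z_j\rangle=(V_i,V_j)_D+O(r).
\end{equation}

The following lemma moves test functions from $M$ to the half space.

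\begin{lem}\label{transfer}
For each $\psi\in H$ with $\|\psi\|=1$ there is $\hat\psi\in D$, equal to $\psi$ on $\{|y|\le2r\}$, such that, uniformly in $\psi$,
\[
\|\hat\psi\|_D\le1+o(1),\quad\langle W,\psi\rangle=(U,\hat\psi)_D+O(r),\quad\langle Z_i,\psi\rangle=(V_i,\hat\psi)_D+O(r).
\]
\end{lem}

\begin{proof}
Let $\theta:M\to[0,\frac\pi2]$ equal $0$ on $\{|y|\le2r\}$ and $\frac\pi2$ outside $\{|y|\le\sqrt r\}$, and interpolate linearly in $\ln|y|$. Then $\int_M|\nabla_g\theta|^n=O(|\ln r|^{1-n})=o(1)$. By the H\"older and Sobolev inequalities,
\[
\|\psi\cos\theta\|^2+\|\psi\sin\theta\|^2=\|\psi\|^2+\int_M|\nabla_g\theta|^2\psi^2d\mu_g=1+o(1).
\]
Take $\hat\psi=\psi\cos\theta$. The first claim follows from \eqref{comp} with $s=\sqrt r$. The other two follow from \eqref{comp} with $s=2r$ and \eqref{tail}, because $\psi=\hat\psi$ on the supports of $W$ and $Z_i$.
\end{proof}

Finally we introduce the functional. Define $F\in C^2(\mathbb R)$ and $f=F'$ by
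\[
F(0)=f(0)=0,\qquad f'(s)=\big(n+(n-2)\tau\big)\min\{s^+,T\}^{p-2+\tau}.
\]
Thus $f(s)=(n-2)(s^+)^{p-1+\tau}$ for $s\le T$. By the choice of $T$,
\begin{equation}\label{power}
s^\tau=1+O(\varepsilon|\ln\varepsilon|)=1+O(r)\quad\text{for }T^{-1}\le s\le T.
\end{equation}
Since $f'$ is nondecreasing, and constant on $[T,\infty)$, it follows that
\begin{equation}\label{growth}
0\le f'(s)\le(n+o(1))|s|^{p-2}+o(1)\quad\text{uniformly for }s\in\mathbb R.
\end{equation}
We look for critical points of
\[
J(u)=\frac{1}{4A}\|u\|^4-\int_{\partial M}F(u)\,d\sigma,\qquad u\in H,
\]
of the form $W+\phi$ with $\phi\in K^\perp$. For each $\varepsilon$ the function $f'$ is bounded and continuous, and $p>2$, so $J\in C^2(H)$.

\section{The finite dimensional reduction}\label{due}

\subsection{The convexity of the functional $J$}

\begin{lem}\label{convex}
There is $\kappa\in(0,1)$, independent of $\varepsilon$, such that
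\[
J''(W+\phi)[\psi,\psi]\ge\frac{1}{n+2}\|\psi\|^2\quad\text{whenever }\|\phi\|\le\kappa\text{ and }\psi\in K^\perp.
\]
\end{lem}

\begin{proof}
Let $u=W+\phi$ and $\|\psi\|=1$. Then
\[
J''(u)[\psi,\psi]=\frac{\|u\|^2}{A}+\frac2A\langle u,\psi\rangle^2-\int_{\partial M}f'(u)\psi^2d\sigma.
\]
By \eqref{gram} and Lemma \ref{transfer}, the first two terms add up to
\[
1+\frac2A(U,\hat\psi)_D^2+O(\kappa)+o(1).
\]
Since $p-2\le1$, we have $|u|^{p-2}\le W^{p-2}+|\phi|^{p-2}$. Also $(V_i,\hat\psi)_D=O(r)$, because $\psi\in K^\perp$. So \eqref{growth}, H\"older's inequality and Lemma \ref{gap} give
\begin{align*}
\int_{\partial M}f'(u)\psi^2d\sigma&\le n\int_{\mathbb R^{n-1}}U^{p-2}\hat\psi^2dx+C\kappa^{p-2}+o(1)\\
&\le\frac{n}{n+2}+\frac2A(U,\hat\psi)_D^2+C\kappa^{p-2}+o(1).
\end{align*}
Hence $J''(u)[\psi,\psi]\ge\frac{2}{n+2}-C\kappa^{p-2}-o(1)$, and it suffices to take $\kappa$ small.
\end{proof}

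\subsection{The size of the error term $J'(W)$}

\begin{lem}\label{error}
We have $\|J'(W)\|=O(r)$.
\end{lem}

\begin{proof}
Let $\|\psi\|=1$. By \eqref{gram}, Lemma \ref{transfer} and \eqref{limit},
\[
J'(W)[\psi]=\int_{\mathbb R^{n-1}}\left((n-2)U^{p-1}-f(W)\sqrt{\det g}\right)\hat\psi\,dx+O(r).
\]
On the support of $W$ we have $T^{-1}\le U\le T$. By \eqref{power} and \eqref{fermi}, the bracket is therefore $O(r\,U^{p-1})$ where $\rho\le r$, and $O(U^{p-1})$ elsewhere. Moreover
\[
\int_{\{t=0,\ \rho\ge r\}}U^p\,dx=O\big((\delta/r)^{n-1}\big)=O(r^2).
\]
H\"older's inequality concludes the proof, since $\frac{p-1}{p}\ge\frac12$.
\end{proof}

\subsection{Minimizing on $K^\perp$: the remainder term $\phi$}

\begin{prop}\label{remainder}
There is a $C^1$ map $(\delta,q)\mapsto\phi=\phi_{\delta,q}\in H$ such that
\[
\phi\in K^\perp,\quad\nabla J(W+\phi)\in K,\quad\|\phi\|=O(r),\quad J(W+\phi)=J(W)+O(r^2).
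\]
\end{prop}

\begin{proof}
By Lemma \ref{convex}, the continuous function $J(W+\cdot)$ is strictly convex on the ball $\{\phi\in K^\perp:\|\phi\|\le\kappa\}$, so it has a unique minimizer $\phi$ there. Taylor's formula and Lemma \ref{error} give
\[
0\ge J(W+\phi)-J(W)\ge-Cr\|\phi\|+\frac{\|\phi\|^2}{2(n+2)},
\]
which implies both estimates. In particular $\phi$ is an interior point of the ball. If $\Pi$ and $\Pi^\perp$ are the orthogonal projections onto $K$ and $K^\perp$, then $\phi$ is the only zero in $\{\phi\in H:\|\phi\|<\kappa\}$ of the map
\[
\phi\mapsto\Pi\phi+\Pi^\perp\nabla J(W+\phi).
\]
This map is $C^1$ in $(\delta,q,\phi)$, as the $Z_i$ are independent by \eqref{gram}. Its derivative in $\phi$ is block triangular on $K\oplus K^\perp$, with positive definite diagonal blocks by Lemma \ref{convex}. The implicit function theorem gives the $C^1$ dependence.
\end{proof}

\section{The reduced problem}\label{tre}

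\subsection{The reduced energy}

Set $I_\varepsilon(d,q)=J(W_{\delta,q}+\phi_{\delta,q})$, where $\delta=d\varepsilon$.

\begin{prop}\label{reduced}
\begin{itemize}
\item[(i)] At a critical point $(d,q)$ of $I_\varepsilon$ we have $J'(W_{\delta,q}+\phi_{\delta,q})=0$.
\item[(ii)] There are $\alpha,\beta>0$, depending only on $n$, and $c_\tau$, depending only on $n$ and $\tau$, such that
\[
I_\varepsilon(d,q)=c_\tau+\varepsilon\,\alpha d\varphi(q)+\tau\beta\ln d+o(\varepsilon).
\]
\end{itemize}
\end{prop}

\begin{proof}
\emph{Proof of (i).} Let $\partial_0=\partial_\delta$, and let $\partial_1,\dots,\partial_{n-1}$ be the derivatives in $q$, in normal coordinates centered at the critical point. Differentiating $\langle\partial_iW,\phi\rangle=0$ and using \eqref{bounded}, we get
\[
\langle Z_i,\delta\partial_j\phi\rangle=-\langle\delta^2\partial_j\partial_iW,\phi\rangle=O(r).
\]
Write $\nabla J(W+\phi)=\sum_ic_iZ_i$. By \eqref{gram}, for $j=0,\dots,n-1$,
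\[
0=\delta\partial_j\big[J(W+\phi)\big]=\sum_ic_i\langle Z_i,Z_j+\delta\partial_j\phi\rangle=\sum_ic_i\big((V_i,V_j)_D+O(r)\big).
\]
The matrix $(V_i,V_j)_D$ is fixed and invertible, so all $c_i$ vanish.

\medskip
\emph{Proof of (ii).} By Proposition \ref{remainder} and \eqref{radius} it is enough to expand $J(W)$. Since $W$ is radial in $x$ and $h$ is trace-free, $\sum_{i,j<n}h_{ij}\int t\,\partial_{x_i}W\partial_{x_j}W\,dy=0$. Hence \eqref{fermi} and \eqref{tail} give $\int_M|\nabla_gW|^2d\mu_g=A+O(r^2)$. By H\"older's inequality $\int_MaW^2d\mu_g=O(r^2)$. Rescaling $x$ by $\delta$, and using the uniform continuity of $\varphi$, we find
\[
m\int_{\partial M}\varphi W^2d\sigma=2\alpha\delta\varphi(q)+o(\delta),\qquad\alpha:=\frac m2\int_{\mathbb R^{n-1}}U_1^2\,dx<\infty.
\]
Therefore
\[
\frac{1}{4A}\|W\|^4=\frac A4+\varepsilon\,\alpha d\varphi(q)+o(\varepsilon).
\]
Next, $W\le T$, so the same rescaling gives
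\[
\int_{\partial M}F(W)\,d\sigma=\frac{n-2}{p+\tau}\,\delta^{-m\tau}\left(\int_{\mathbb R^{n-1}}U_1^{p+\tau}dx+O(r^2)\right)=k_\tau d^{-m\tau}+o(\varepsilon).
\]
Here the area element contributes $O(r^2)$, the cut-off contributes $O((\delta/r)^{n-1-2m\varepsilon})=O(r^2)$, and by \eqref{limit}
\[
k_\tau:=\frac{n-2}{p+\tau}\,\varepsilon^{-m\tau}\int_{\mathbb R^{n-1}}U_1^{p+\tau}dx\longrightarrow\frac Ap.
\]
Since $d^{-m\tau}=1-m\tau\ln d+O(\varepsilon^2)$, the claim holds with $\beta=mA/p$ and $c_\tau=A/4-k_\tau$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

We need the De Giorgi--Nash--Moser theorem in the following form (see Section \ref{tech}). Let $Q\in L^\infty(\partial M)$, and let $u\in H$ be a weak solution of
\begin{equation}\label{linear}
-\Delta_gu+au=0\ \text{ in }M,\qquad\partial_\nu u=Qu\ \text{ on }\partial M.
\end{equation}
Then $u$ is H\"older continuous on $M$. If moreover $\xi\in M$, $0<\ell\le\operatorname{diam}M$ and $|Q|\le\Lambda/\ell$ on $B_\ell(\xi)\cap\partial M$, then
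\begin{equation}\label{moser}
|u(\xi)|\le C\ell^{-n/2}\|u\|_{L^2(B_\ell(\xi))},\qquad C=C(M,g,a,\Lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: a critical point of $J$.} In both cases of the theorem, $|\varphi|$ has a positive strict local minimum at $q_0$, and $\varepsilon\varphi=-\tau|\varphi|$ near $q_0$. So, for $q$ near $q_0$,
\[
\frac{c_\tau-I_\varepsilon(d,q)}{\tau}\longrightarrow\alpha d|\varphi(q)|-\beta\ln d\quad\text{uniformly}.
\]
The limit has a strict local minimum at $(d_0,q_0)$, where $d_0=\beta/(\alpha|\varphi(q_0)|)$. The minimum points $(d,q)$ of the left-hand side in a small compact neighborhood of $(d_0,q_0)$ therefore converge to $(d_0,q_0)$. For small $\varepsilon$ they are interior, hence critical points of $I_\varepsilon$. By Proposition \ref{reduced}(i), the corresponding function $u=W+\phi$ satisfies
\[
\langle u,\psi\rangle=\lambda\int_{\partial M}f(u)\psi\,d\sigma\quad\text{for all }\psi\in H,\qquad\lambda:=\frac{A}{\|u\|^2}\to1.
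\]
Testing with the negative part of $u$ shows that $u\ge0$. Thus $u$ solves \eqref{linear} with $Q=\lambda f(u)/u-m\varphi$, where $f(u)/u:=0$ if $u=0$. Since $0\le f(u)/u\le f'(u)$, the function $Q$ is bounded for each $\varepsilon$, so $u$ is continuous. By \eqref{growth}, uniformly in $\varepsilon$,
\begin{equation}\label{Q}
|Q|\le C\big(1+u^{1/m}\big).
\end{equation}

\emph{Step 2: we have $u\le C\omega^{-m}$ on $M$, where $\omega:=\delta+\operatorname{dist}_g(\cdot,q)$.} Note first that $W\le C\omega^{-m}$, because $U\le\rho^{-m}$ and $\omega\le2\rho$. Let $\xi$ be a maximum point of $\omega^mu$, and put $\ell=u(\xi)^{-1/m}$. If $\ell\ge\omega(\xi)/2$, the maximum is at most $2^m$. Otherwise $\omega\ge\omega(\xi)/2$ on $B_\ell(\xi)$. On this ball we then have $u\le2^mu(\xi)$, and so $|Q|\le C/\ell$ by \eqref{Q}. Now \eqref{moser} and the H\"older and Sobolev inequalities give
\[
u(\xi)\le C\sup_{B_\ell(\xi)}W+C\ell^{-m}\|\phi\|\le C\omega(\xi)^{-m}+Cr\,u(\xi).
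\]
For small $\varepsilon$ the last term is absorbed on the left.

\medskip
\emph{Step 3: conclusion.} By Step 2, $u\le C\varepsilon^{-m}<T$, so $f(u)=(n-2)u^{p-1+\tau}$. The Neumann datum of $u$ is H\"older continuous, so by Schauder theory $u$ is $C^1$ on $M$ and $C^2$ in the interior. It is positive by the strong maximum principle and Hopf's lemma. Hence
\[
u_\varepsilon:=\big((n-2)\lambda\big)^{\frac{1}{p-2+\tau}}u
\]
solves \eqref{P}. The factor tends to $(n-2)^m$, so $u_\varepsilon$ is bounded in $H$.

Outside any fixed neighborhood of $q_0$, $W$ vanishes for small $\varepsilon$, and $Q$ is uniformly bounded by Step 2 and \eqref{Q}. So \eqref{moser} with fixed $\ell$ gives $u=O(\|\phi\|)\to0$ locally uniformly in $M\setminus\{q_0\}$. On the other hand $\int_{\partial M}u^pd\sigma\to\int_{\mathbb R^{n-1}}U_1^p\,dx>0$, which forces $\max_{\partial M}u\to\infty$. Thus $u_\varepsilon$ blows up at $q_0$.
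\end{proof}

\subsection{Two standard facts}\label{tech}

\begin{proof}[Proof of Lemma \ref{gap}]
By scaling, let $\delta=1$. The inversion $\Theta(y)=2\rho^{-2}(y+e_n)-e_n$ maps $\mathbb R^n_+$ conformally onto the unit ball $\mathbb B$, whose boundary we denote by $\mathbb S$. The Kelvin transform $\psi=2^mU\cdot(\zeta\circ\Theta)$ identifies $D$ with $H^1(\mathbb B)$, and
\[
\|\psi\|_D^2=\int_{\mathbb B}|\nabla\zeta|^2+m\int_{\mathbb S}\zeta^2,\qquad n\int_{\mathbb R^{n-1}}U^{p-2}\psi^2dx=\frac n2\int_{\mathbb S}\zeta^2.
\]
Homogeneous harmonic polynomials of degree $k$ satisfy $\partial_\nu\zeta=k\zeta$ on $\mathbb S$. Together with $H^1_0(\mathbb B)$ they span a dense subspace of $H^1(\mathbb B)$. So the eigenvalues of the second form relative to the first are $0$ and $\frac{n}{n-2+2k}$, $k\ge0$. For $k=0$ the eigenvalue is at most $2$, and the eigenspace is spanned by $U$. For $k=1$ it is $1$, with orthogonal basis $V_0=-mU\Theta_n$ and $V_i=mU\Theta_i$, $1\le i\le n-1$. All other eigenvalues are at most $\frac{n}{n+2}$.
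\end{proof}

The statement about \eqref{linear} is the interior result \cite[Theorems 8.17 and 8.22]{GT} after a reflection. In Fermi coordinates put $\tilde Q(x)=Q(x)\sqrt{\det g(x,0)}$. For a test function $\psi$ supported in the chart, the boundary term is
\[
\int_{\partial M}Qu\psi\,d\sigma=-\int_{\mathbb R^n_+}\tilde Q(x)\,(\psi\,\partial_tu+u\,\partial_t\psi)\,dx\,dt.
\]
So the even extension of $u$ in $t$ solves a uniformly elliptic equation in divergence form with bounded coefficients. When $|Q|\le\Lambda/\ell$, its first order coefficients are $O(\Lambda/\ell)$, and rescaling by $\ell$ gives \eqref{moser}.

\subsection{The sign in the supercritical case}

\begin{proof}[Proof of Proposition \ref{sign}]
Coercivity holds because $b\ge2$. Suppose that solutions $u=u_\varepsilon$ blow up at $q\in\mathbb S$, and let $v=u/\|u\|_{L^2(\mathbb S)}$. Then $v$ is harmonic and $\partial_\nu v+mbv=u^{p-2+\varepsilon}v$ on $\mathbb S$.

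We first show that $v^2d\sigma$ concentrates at $q$. Take $\eta\in C^\infty(\mathbb S)$ equal to $1$ near $q$, and extend it harmonically. Since $u\to0$ uniformly on the support of $1-\eta$ in $\mathbb S$, Green's formula gives
\[
m\int_{\mathbb S}bv=\int_{\mathbb S}u^{p-2+\varepsilon}v=\int_{\mathbb S}v\,(\partial_\nu\eta+mb\eta)+o(1)\le C\|\eta\|_{H^1(\mathbb S)}+o(1).
\]
As $\dim\mathbb S\ge3$, the norm of $\eta$ can be made arbitrarily small. Thus $v\to0$ in $L^1(\mathbb S)$, hence weakly in $L^2(\mathbb S)$. Harmonic extension is compact from $L^2(\mathbb S)$ to $L^2(\mathbb B)$, so $v\to0$ in $L^2(\mathbb B)$. By \eqref{moser}, $v\to0$ locally uniformly away from $q$. Therefore $v^2d\sigma$ tends to the Dirac mass at $q$.

We now use an identity of Kazdan--Warner type \cite{KW}. Let $\gamma=y\cdot q$ and $X=\gamma y-\frac12(1+|y|^2)q$. The field $X$ is tangent to $\mathbb S$, vanishes at $q$, and satisfies $\operatorname{div}_{\mathbb S}X=(n-1)\gamma$. The symmetric part of its Jacobian is $\gamma\,\mathrm{Id}$. Since $u$ is harmonic, the field
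\[
(X\cdot\nabla u+m\gamma u)\nabla u-\tfrac12|\nabla u|^2X-\tfrac m2u^2q
\]
is divergence free, and so $\int_{\mathbb S}(X\cdot\nabla u+m\gamma u)\partial_\nu u=\frac m2\int_{\mathbb S}\gamma u^2$. We insert the boundary condition, integrate by parts on $\mathbb S$ and divide by $\frac m2\int_{\mathbb S}u^2$, obtaining
\[
\frac{2\varepsilon}{p+\varepsilon}\int_{\mathbb S}\gamma\,u^{p-2+\varepsilon}v^2+\int_{\mathbb S}(X\cdot\nabla\varphi+\gamma\varphi)\,v^2=0.
\]
The first term is at least $-o(1)$, because $\gamma>0$ near $q$ and $u\to0$ away from $q$. The second tends to $\varphi(q)\ge1$. This is a contradiction.
\end{proof}

\end{document}
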